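\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\be}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\sgn}{\operatorname{sgn}}
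\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Laumon quiver Grassmannians]{Laumon quiver Grassmannians for arbitrary dimension vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The special fibers of the parahoric Laumon local models are quiver Grassmannians for the cyclic quiver with a constant dimension vector. We treat all dimension vectors. We label the irreducible components by decorated noncrossing chord diagrams, compute their dimensions, and determine exactly when the quiver Grassmannian is equidimensional and when it is Cohen--Macaulay. We also vary the ambient representation. For the period $n$ and ambient spaces of dimension $m\ge 2$, each of the two properties holds at all parahoric levels and for all constant dimension vectors if and only if $m\equiv 0$ or $-1$ modulo $n$. The residue $0$ is Laumon's case. For the residue $-1$ we construct a flat local model.
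\end{abstract}

\maketitle

\section{Introduction}

Laumon's local models \cite{HN02a} degenerate Schubert varieties of the affine Grassmannian into unions of Schubert varieties of partial affine flag varieties. Feigin, Lanini and P\"utz \cite{FLP23} studied the special fibers as quiver Grassmannians. From this point of view two choices look special: the dimension vector is constant, and the dimension of the ambient spaces is a multiple of the period. In this paper we determine what happens without them. We work over $\bC$, and all quiver Grassmannians carry the reduced structure.

Fix $n\ge2$ and a nonempty set $S=\{s_1<\dots<s_r\}\subset[n]$, and put $s_{i+r}=s_i+n$ and $q_i=s_i-s_{i-1}$. Let $\Delta_r$ be the equioriented cycle with vertex set $\bZ_r$. Its representation $U_{m,S}$ has the space $\bC[z]/(z^m)$ at each vertex, and the arrow $i-1\to i$ acts by $z^{q_i}$. For $\omega\ge1$ and $\be=(e_i)_{i\in\bZ_r}$ we consider
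\[
X_S(\be,\omega)=\Gr_{\be}(U_{\omega n,S}).
\]
Theorem A of \cite{FLP23} concerns $\be=(k\omega,\dots,k\omega)$. It lists the irreducible components and shows that they all have dimension $\omega k(n-k)$ and are normal and Cohen--Macaulay with rational singularities (see also \cite{Pue22}). More is known for constant $\be$. The variety is then an admissible locus \cite{HN02b,G05}, so it is itself Cohen--Macaulay \cite{HR23,FHLR25,HSY26}. The Gorenstein local models for $GL_n$ are determined in \cite{Pe26}. For nonconstant $\be$ the general fiber of Laumon's family is empty, and these results do not apply.

To state our theorems we put
\[
c_i=e_i-e_{i-1},\quad p_i=q_i+c_i,\quad \mu=\min_i e_i,\quad \nu=\max_i e_i,\quad k=\lfloor\mu/\omega\rfloor .
\]
The variety $X_S(\be,\omega)$ is nonempty exactly when $0\le e_i\le\omega n$ and $p_i\ge0$ for all $i$ (see Section~\ref{sec:flags}), and we always assume this. Define a multiset $\cH=\cA\sqcup\cB\sqcup\cC$ as follows:
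\begin{itemize}
\item $\cA$ contains $n_i=\min(p_i,q_i)$ copies of $(e_{i-1}+e_i)/2$ for each $i\in\bZ_r$;
\item $\cB$ contains $u_h-1$ copies of each $h\in\bZ+\frac12$ with $\mu<h<\nu$, where $u_h=\#\{i\in\bZ_r: e_{i-1}<h<e_i\}$;
\item $\cC=\{j_1<j_2<\dots\}$ is the set of integers $j$ with $\mu<j<\nu$ and $\omega\nmid j$.
\end{itemize}
Let $h_1\le h_2\le\dots$ be the elements of $\cH$, and let
\[
\delta=\sum_{i\in\bZ_r}q_ie_{i-1}-\frac12\sum_{i\in\bZ_r}c_i^2-\mu+\omega k(k+1).
\]

\begin{theoremA}\label{thmA}
The irreducible components of $X_S(\be,\omega)$ are in bijection with the arc patterns of Definition~\ref{dfn:pattern}. They are normal and Cohen--Macaulay and have rational singularities. Each arc pattern determines a submultiset $T\subset\cH$ with $k$ elements, and its component has dimension $\delta-2\sum_{h\in T}h$. Moreover,
\[
\dim X_S(\be,\omega)=\delta-2(h_1+\dots+h_k).
\]
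\end{theoremA}

For $\be=(k\omega,\dots,k\omega)$ an arc pattern is a vector $(k_i)$ with $0\le k_i\le q_i$ and $\sum k_i=k$, and one recovers the components and the dimension found in \cite{FLP23}. The assertion about singularities comes from Lusztig's embedding into an affine flag variety \cite[\S11]{Lus90}, which also provides a cellular decomposition. The new content is the parametrization and the dimension formulas. For truncated path algebras in general, components of module varieties can be found by the procedure of \cite{GH18}. Related explicit results for the linear quiver are in \cite{CFR17,LR24,KR25}.

Our second theorem decides when the geometry of the constant case persists.

\begin{theoremA}\label{thmB}
The variety $X_S(\be,\omega)$ is Cohen--Macaulay if and only if one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\be$ is constant;
\item $\mu<\omega$ or $\nu>\omega(n-1)$;
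\item the $c_i$ are alternately $1$ and $-1$, and $q_i=1$ whenever $c_i=-1$;
\item exactly one $p_i$ is nonzero, and $\omega=1$ or $\nu-\mu=2$.
\end{enumerate}
If neither \textup{(a)} nor \textup{(b)} holds, then $X_S(\be,\omega)$ is equidimensional if and only if all elements of $\cA\sqcup\cB$, together with all $j_l\in\cC$ such that $k-|\cA|-|\cB|<l\le k$, are equal to one another.
\end{theoremA}

Case (a) is the known one. Theorem~\ref{thmB} also settles the Cohen--Macaulay property for varieties of rectangular matrices with vanishing cyclic products (Corollary~\ref{cor:matrices}). The varieties in case (c) are quiver Grassmannians of representations $U_{\omega n-1,S'}$, which leads to our last theorem. We write $\Gr_d$ for $\Gr_{(d,\dots,d)}$.

\begin{theoremA}\label{thmC}
For $m\ge2$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Gr_d(U_{m,S})$ is equidimensional for all $S$ and all $0\le d\le m$;
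\item $\Gr_d(U_{m,S})$ is Cohen--Macaulay for all $S$ and all $0\le d\le m$;
\item $m\equiv0$ or $m\equiv-1\pmod n$.
\end{enumerate}
If they hold, then $\Gr_d(U_{m,S})$ is a flat degeneration of a Schubert variety in the affine Grassmannian, and this Schubert variety does not depend on $S$.
\end{theoremA}

Section~\ref{sec:basics} sets up the dictionary between strata and affine Schubert varieties. Section~\ref{sec:components} contains the proofs of Theorem~\ref{thmA} and of the equidimensionality criterion. In Section~\ref{sec:degenerations} we build the flat families and prove Theorem~\ref{thmC}. The proof of Theorem~\ref{thmB} is completed in Section~\ref{sec:CM}.

\section{Quiver Grassmannians and affine flag varieties}\label{sec:basics}

We write $X=X_S(\be,\omega)$ and $N=\omega r$. Until the end of Section~\ref{sec:dimensions} we allow $S$ to be any weakly increasing sequence with $s_{i+r}=s_i+n$, so that some $q_i$ may vanish. Theorem~\ref{thmA} holds in this generality, which is needed in Section~\ref{sec:degenerations}.

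\subsection{Basics on nilpotent representations}
A \emph{strand} is a symbol $[a,b)$ with integers $a\le b$, taken up to translation by $r\bZ$. It \emph{starts} at $a$ and \emph{ends} at $b$ (modulo $r$), and its length is $b-a$. We identify it with the $\Delta_r$-representation that has basis vectors over $a,a+1,\dots,b-1$, each mapped to the next and the last to zero. The strands of positive length are the indecomposable nilpotent representations.

For $\sigma=[a,b)$ the number $\ext(\sigma,\sigma')=\dim\mathrm{Ext}^1_{\Delta_r}(\sigma,\sigma')$ counts the translates $[a',b')$ of $\sigma'$ with $a<a'\le b<b'$. Thus $\ext(\sigma,\sigma)=\lfloor(b-a)/r\rfloor$. If $\sigma'=[a',b')$ is not longer than $\sigma$, then
\begin{equation}\label{eq:pair}
\ext(\sigma,\sigma')+\ext(\sigma',\sigma)=\#\big((b+r\bZ)\cap[a',b')\big)+\#\big((a+r\bZ)\cap(a',b']\big).
\end{equation}
A strand is \emph{empty} if its length is $0$, \emph{full} if its length is $N$, and \emph{proper} if its length is strictly between $0$ and $N$.

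\subsection{Strata}
We have $U_{\omega n,S}\cong\bigoplus_i[i-N,i)^{\oplus q_i}$. This is an injective module over the quotient of $\bC\Delta_r$ by the paths of length $N$. A module over this algebra therefore embeds into $U_{\omega n,S}$ if and only if, for every $i$, at most $q_i$ of its indecomposable summands end at $i$. We add empty strands to obtain equality.

\begin{dfn}
A \emph{diagram} is a multiset $D$ of strands of length at most $N$ with total dimension vector $\be$, such that $q_i$ members end at $i$ for each $i$. Then $p_i$ members start at $i$, and $|D|=n$. We put $\ext(D)=\sum_{\sigma,\sigma'\in D}\ext(\sigma,\sigma')$.
\end{dfn}

Diagrams label the isomorphism classes of subrepresentations, that is, the strata $\cS_D\subset X$. The stratum of $U$ in a quiver Grassmannian of $M$ is irreducible of dimension $\dim\mathrm{Hom}(U,M)-\dim\mathrm{End}(U)$ by \cite[Lemma~2.4]{CFR12}. Injectivity and the Euler form give
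\begin{equation}\label{eq:dim}
\dim\cS_D=\sum_iq_ie_{i-1}-\frac12\sum_ic_i^2-\ext(D).
\end{equation}

\begin{rem}\label{rem:modules}
Let $\cN_\omega(\be)$ be the reduced variety of representations on the spaces $\bC^{e_i}$ on which all paths of length $N$ vanish. The pairs consisting of such a representation and an embedding into $U_{\omega n,S}$ form an open subset of a vector bundle over $\cN_\omega(\be)$. They also form a principal $\prod GL_{e_i}$-bundle over $X$. So $X$ is smoothly equivalent to the open subset of $\cN_\omega(\be)$ on which each arrow $i-1\to i$ has a kernel of dimension at most $q_i$. The stratum $\cS_D$ corresponds to an orbit of codimension $\ext(D)$ in the space of all representations.
\end{rem}

\subsection{Affine flag varieties}\label{sec:flags}
Regard $\bC((z))$ as a vector space over $\bC((t))$, where $t=z^n$. Put $v_y=z^{-y}$ and $\Lambda_y=z^{-y}\bC[[z]]$. The index of a $\bC[[t]]$-lattice is its dimension relative to $\Lambda_0$. We have $U_{m,S}\cong(\Lambda_{s_i+m}/\Lambda_{s_i})_i$. Hence $X$ is the variety of chains of lattices $L_i\subset L_{i+1}$ with $tL_{i+r}=L_i$ such that
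\[
\Lambda_{s_i}\subset L_i\subset\Lambda_{s_i+\omega n},\qquad L_i\text{ has index }d_i=s_i+e_i .
\]
Such a chain can exist only if $0\le e_i\le\omega n$ and $d_i-d_{i-1}=p_i\ge0$, and then $L_i=\Lambda_{d_i}$ is one.

The Iwahori subgroup fixing all $\Lambda_y$ acts by automorphisms of $U_{\omega n,S}$. So $X$ is a union of Schubert varieties in a partial affine flag variety. We use two standard facts. Schubert varieties are normal and Cohen--Macaulay with rational singularities \cite[Theorem~8.2.2]{Kum02}. Scheme-theoretic intersections of unions of Schubert varieties are reduced, by compatible Frobenius splitting (see \cite[\S3]{G01}).

Let $W$ be the affine symmetric group, acting on $\bZ$ with period $n$. Define functions $\mathsf a,\mathsf b$ by $d_{\mathsf a(x)-1}<x\le d_{\mathsf a(x)}$ and $s_{\mathsf b(y)-1}<y\le s_{\mathsf b(y)}$. The chain attached to $w\in W$ is $L_i=\langle v_{w(x)}:x\le d_i\rangle$. It lies in $X$ if and only if $w$ belongs to the Bruhat order ideal
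\[
\cP=\{w\in W:\ 0\le\mathsf b(w(x))-\mathsf a(x)\le N\text{ for all }x\}.
\]
Its diagram then consists of the strands $[\mathsf a(x),\mathsf b(w(x)))$, $x\in\bZ_n$. The elements with a given diagram $D$ form a double coset for the groups permuting the fibers of $\mathsf b$ and of $\mathsf a$. Let $w_D$ be its longest element. Then $w_D$ decreases on the fibers of $\mathsf a$, and $w_D^{-1}$ decreases on those of $\mathsf b$. The closure $\overline{\cS_D}$ is a Schubert variety, whose preimage in the full affine flag variety is the Schubert variety of $w_D$.

Write $D\le D'$ if $\cS_D\subset\overline{\cS_{D'}}$. Equivalently, the rank of every path on $D$ is at most its rank on $D'$ (see \cite{Ke82} and Remark~\ref{rem:modules}). Two different members of a diagram, possibly equal as strands, \emph{cross} if they have translates $[a,b)$ and $[a',b')$ with
\begin{equation}\label{eq:cross}
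a<a'\le b<b'\le a+N .
\end{equation}
To \emph{resolve} the crossing is to replace them by $[a,b')$ and $[a',b)$. The next statement goes back to \cite{Ke82}.

\begin{prop}\label{prop:order}
The order on diagrams is generated by resolving crossings. The irreducible components of $X$ are the varieties $\overline{\cS_D}$ for the diagrams $D$ without crossings. We call these diagrams \emph{maximal}.
\end{prop}
\begin{proof}
The Bruhat order is generated by the relations $w<w\cdot(x,x')$ with $x<x'$, $x\not\equiv x'\pmod n$ and $w(x)<w(x')$. Such a step exchanges the ends of two members $[a,b)$, $[a',b')$ with $a\le a'$ and $b\le b'$. If $a=a'$ or $b=b'$, the diagram does not change. Otherwise the step stays in $\cP$ exactly when \eqref{eq:cross} holds. Conversely, a crossing of $D$ gives such a step from $w_D$, and this step leaves the double coset because $w_D$ is its longest element.
\end{proof}

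\section{Irreducible components}\label{sec:components}

\subsection{Arc patterns}
View $\be$ as the function on the circle $\mathbb R/r\bZ$ with value $e_i$ on $(i,i+1)$. The point $i$ is an \emph{ascent}, a \emph{descent} or a \emph{flat point} according as $c_i>0$, $c_i<0$ or $c_i=0$. An \emph{arc} is an open interval $(a,b)$ of the circle, $a<b<a+r$, such that one endpoint is an ascent and the other is a descent. It is \emph{positive} if $a$ is the ascent and \emph{negative} otherwise.

An \emph{arc system} is a multiset of pairwise nested or disjoint arcs in which each $i$ is an endpoint of exactly $|c_i|$ arcs. Equal arcs are regarded as strictly nested in some order. Comparing jumps, we see that
\begin{equation}\label{eq:height}
\be=H+\sum_\alpha\sgn(\alpha)\mathbf 1_\alpha
\end{equation}
for an integer $H$. Draw the arcs as noncrossing chords of a disc. They cut it into regions, and the region lying beyond all the arcs is called the \emph{root}. Give the root the \emph{height} $H$, and add $\sgn(\alpha)$ to the height on crossing $\alpha$ away from the root. The region touching $(i,i+1)$ then has height $e_i$. The \emph{level} of an arc is the mean of the two adjacent heights:
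\begin{equation}\label{eq:level}
h(\alpha)=H+\sum_{\beta\supsetneq\alpha}\sgn(\beta)+\tfrac12\sgn(\alpha).
\end{equation}
On passing an ascent $i$ we cross $c_i$ arcs, and each raises the height by one. So there are $u_h$ arcs of level $h$, and all heights lie in $[\mu,\nu]$.

Replacing an outermost arc by the complementary arc moves the root across it. This changes the sign of that arc and preserves all heights and levels. In this way any region can be made the root.

\begin{dfn}\label{dfn:pattern}
An \emph{arc pattern} consists of the following data.
\begin{enumerate}
\item An arc system. Write the height of its root as $H=\omega\kappa+s$ with $0\le s<\omega$.
\item If $s>0$, a \emph{mark}. This is either a flat point contained in no arc or, provided $s\le\omega-2$, an outermost positive arc.
\item Integers $0\le k_i\le n_i$, with $k_i<n_i$ if $i$ is marked, such that
\begin{equation}\label{eq:kappa}
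\sum_ik_i+\#\{\text{negative arcs}\}=\kappa .
\end{equation}
\end{enumerate}
For $\omega=1$ we identify patterns that differ only in the position of the root.
\end{dfn}

To an arc pattern we attach strands as follows. A positive arc $(a,b)$ gives $[a,b)$, or $[a,b+sr)$ if it is marked. A negative arc $(b,a)$ gives $[a,b+N)$. At each point $i$ we place $n_i$ further strands: $k_i$ full ones, the strand $[i,i+sr)$ if $i$ is marked, and empty ones for the rest. By \eqref{eq:height} and \eqref{eq:kappa} the result is a diagram.

\begin{prop}\label{prop:bijection}
This construction is a bijection between arc patterns and maximal diagrams.
\end{prop}
\begin{proof}
Empty and full strands cross nothing. The \emph{shadow} of a proper strand $[a,b)$ is the interval $(a,b)$ if $b-a\le N/2$, and $(b,a+N)$ otherwise. Let $\sigma=[a,b)$ and $\sigma'=[a',b')$ be two proper members, with the shadow of $\sigma'$ not longer than that of $\sigma$. We claim:
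\begin{itemize}
\item[$(*)$] $\sigma$ and $\sigma'$ cross if and only if, modulo $r$, one of them ends where the other starts or an endpoint of $\sigma$ lies in the shadow of $\sigma'$.
\end{itemize}
The substitution $[a,b)\mapsto[b,a+N)$ preserves \eqref{eq:cross}, so we may assume that the lengths satisfy $\ell'\le\ell\le N-\ell'$. Since $\ell+\ell'\le N$, the last inequality in \eqref{eq:cross} follows from the others. Now $(*)$ follows from \eqref{eq:pair}.

Let $D$ be maximal. Call a strand \emph{long} if its length lies in $[r,N-r]$. By $(*)$ there is at most one long member, and no proper member ends where another starts. So the proper members with incongruent endpoints run from ascents to descents, and $|c_i|$ of them have the endpoint $i$. A proper member with congruent endpoints is long and sits at a flat point.

By $(*)$, the shadows of the proper members that are not long are pairwise nested or disjoint arcs, and they contain no endpoint of a long member. To a long member $[a,a+sr+\rho)$ with $0\le\rho<r$ we attach the marked point $a$ if $\rho=0$, and the marked arc $(a,a+\rho)$ otherwise. In the latter case the arc is outermost and $s\le\omega-2$. The dimension vector gives \eqref{eq:kappa}. We have found an arc pattern with diagram $D$.

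Conversely, start from an arc pattern. If $\omega\ge2$, the unmarked arcs are the shadows of their strands and the marked strand is long. So the diagram is maximal by $(*)$, and it determines the pattern. If $\omega=1$, there is no mark, and each shadow is the corresponding arc or its complement. Suppose that an endpoint of $\sigma$ lies in the shadow of $\sigma'$. Since the chords do not cross, both endpoints lie in its closure, so $\sigma$ has the strictly shorter shadow. Hence the diagram is again maximal. It determines the pattern once the root is moved to the region touching $(0,1)$.
\end{proof}

\subsection{Dimensions}\label{sec:dimensions}
For an arc system and a half-integer $h$ with $\mu<h<\nu$, let $y_h$ be the number of negative arcs of level $h$, diminished by one if $h<H$. This number does not change when the root is moved. Taking roots of heights $\mu$ and $\nu$, we get $0\le y_h\le u_h-1$.

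\begin{dfn}
The \emph{weight} $T$ of an arc pattern is the multiset consisting of $k_i$ copies of $(e_{i-1}+e_i)/2$ for each $i$, of $y_h$ copies of each $h$, and of the integers $j$ with $\mu<j\le H$ and $\omega\nmid j$.
\end{dfn}

These integers $j$ form an initial segment of $\cC$, except that $j=\nu$ may occur. In that case $H=\nu$ and $s>0$. There is no arc of level $\nu+\frac12$, so the mark is a point $i$ with $e_{i-1}=e_i=\nu$ and $k_i<n_i$, and we count $j=\nu$ as an element of $\cA$. Thus $T\subset\cH$ in all cases.

There are $H-\mu$ half-integers between $\mu$ and $H$, and there are $H-\mu-(\kappa-k)$ integers $j$ as above. Therefore
\begin{equation}\label{eq:size}
\text{condition \eqref{eq:kappa} is equivalent to }|T|=k .
\end{equation}

\begin{prop}\label{prop:ext}
The diagram $D$ of an arc pattern of weight $T$ satisfies
\[
\ext(D)=\mu-\omega k(k+1)+2\sum_{h\in T}h .
\]
\end{prop}
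\begin{proof}
Moving the root if $\omega=1$, we may assume that the unmarked arcs are the shadows of their strands. Let $\kappa_1$ be the number of negative arcs and $\kappa_2=\sum k_i$. By \eqref{eq:pair}, the terms of $\ext(D)$ that involve a full strand add up to $\sum_ik_i(e_{i-1}+e_i)-\omega\kappa_2^2$.

Among the other terms, $\ext(\sigma,\sigma)$ equals $s$ for the mark, $\omega-1$ for a negative arc, and $0$ otherwise. By \eqref{eq:pair}, the unordered pairs contribute as follows:
\begin{itemize}
\item two negative arcs give $2\omega-2$ if they are nested, and $2\omega$ otherwise;
\item a negative arc inside a positive arc gives $2$;
\item a negative arc and the mark give, in addition, $2s$.
\end{itemize}
There are no further contributions. By \eqref{eq:level} the sum of these terms is
\[
s+\omega\kappa_1^2+\sum_{\alpha\text{ negative}}\Big(2s-1+2\sum_{\beta\supsetneq\alpha}\sgn(\beta)\Big)
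=s+\omega\kappa_1^2-2\omega\kappa\kappa_1+2\sum_{\alpha\text{ negative}}h(\alpha).
\]
Since $\kappa=\kappa_1+\kappa_2$, we obtain
\[
\ext(D)=s-\omega\kappa^2+\sum_ik_i(e_{i-1}+e_i)+2\sum_{\alpha\text{ negative}}h(\alpha).
\]
By the definition of $T$, the last two terms add up to
\[
2\sum_{h\in T}h-(H-\mu)+\omega\kappa(\kappa+1)-\omega k(k+1).
\]
It remains to substitute $H=\omega\kappa+s$.
\end{proof}

\begin{lem}\label{lem:exist}
Let $0\le k_i\le n_i$, $0\le y\le|\cB|$ and $0\le l\le|\cC|$ satisfy $\sum k_i+y+l=k$. There is an arc pattern with these $k_i$ such that the rest of its weight consists of the $y$ smallest elements of $\cB$ and the $l$ smallest elements of $\cC$. If $\be$ is not constant, the arc system and the mark can be chosen independently of the $k_i$, with no marked point.
\end{lem}
\begin{proof}
If $\be$ is constant, there are no arcs. If moreover $s>0$, then $k<n=\sum n_i$, so some point can be marked.

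Let $\be$ be nonconstant. Choose a half-integer $g\in(\mu,\nu)$ and $0\le y'<u_g$ such that the $y$ smallest elements of $\cB$ are all those below $g$ together with $y'$ copies of $g$. Each set $\{\be<h\}$, $\mu<h<\nu$, consists of $u_h$ intervals. As negative arcs take the intervals of $\{\be<h\}$ for all $h<g$, and $y'$ of the intervals of $\{\be<g\}$. As positive arcs take the gaps between the other $u_g-y'$ intervals of $\{\be<g\}$, and the intervals of $\{\be>h\}$ for all $h>g$. This is an arc system with $H=g-\frac12$ and with the required $y_h$.

Put $j_0=\mu$ and choose an arc of level $j_l+\frac12$. If $\omega\mid j_l+1$, move the root to the higher of the two adjacent regions. Otherwise move it to the lower one, and mark the arc if $\omega\nmid j_l$. By \eqref{eq:size} this is an arc pattern.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The components are Schubert varieties, and they are parametrized by Propositions~\ref{prop:order} and~\ref{prop:bijection}. Their dimensions are given by \eqref{eq:dim} and Proposition~\ref{prop:ext}. By Lemma~\ref{lem:exist} the weight $\{h_1,\dots,h_k\}$ occurs.
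\end{proof}

\begin{example}
Let $n=4$, $S=[4]$, $\omega=1$ and $\be=(1,1,2,2)$. Then $k=1$, $\delta=6$ and $\cH=\{1,\frac32,2\}$. There are three components, of dimensions $4$, $3$ and $2$.
\end{example}

\subsection{Equidimensionality}
From now on $S\subset[n]$, so that $n_i=q_i\ge1$ at every ascent. Put $k'=n-\lceil\nu/\omega\rceil$. Condition (b) of Theorem~\ref{thmB} says that $kk'=0$. For nonconstant $\be$ we have $|\cA|+\sum u_h=\sum p_i=n$, whence
\begin{equation}\label{eq:total}
|\cH|=n-(\nu-\mu)+|\cC|=k+k' .
\end{equation}

\begin{prop}\label{prop:equi}
The equidimensionality criterion of Theorem~\ref{thmB} holds.
\end{prop}
\begin{proof}
We have $0<k<|\cH|$. Every weight consists of $j_1,\dots,j_l$ and $k-l$ elements of $\cA\sqcup\cB$, where $k-|\cA|-|\cB|\le l\le k$. So the condition is sufficient.

Suppose that $X$ is equidimensional. Split $\cH$ into weakly increasing lists: $\cB$, $\cC$, and the single elements of $\cA$. By Lemma~\ref{lem:exist}, every union of initial segments of total size $k$ is a weight. Fix an element $h$ of the nonempty multiset $\cA$ and another list $x_1\le\dots\le x_L$. If $1\le l\le L$ and
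\begin{equation}\label{eq:window}
k-(|\cH|-L)<l\le k,
\end{equation}
then $\{x_1,\dots,x_l\}$ and $\{x_1,\dots,x_{l-1},h\}$ can be completed to weights by the same $k-l$ elements. Hence $x_l=h$. This shows that all elements of $\cA$ equal $h$, and it gives the condition on $\cC$.

In particular $e_{i-1}+e_i=2h$ at every ascent, so $\cB$ is symmetric about $h$. Suppose that $\cB=\{x_1\le\dots\le x_L\}$ has an element different from $h$. Then $x_1<h<x_L$. The range \eqref{eq:window} meets $[1,L]$ but contains neither $1$ nor $L$, so it lies inside $[1,L]$. Thus $h$ occurs in $\cB$ at least $|\cH|-L\ge|\cA|\ge u_h$ times, a contradiction.
\end{proof}

\section{Degenerations}\label{sec:degenerations}

\subsection{The family}
Let $m=\omega n-\eps$ with $\eps\in\{0,1\}$, and let $0\le d\le m$. Put $Y_S=\Gr_d(U_{m,S})$ and $k=\lfloor d/\omega\rfloor$. For $\eps=1$ the lattice description gives
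\begin{equation}\label{eq:double}
Y_S\cong X_{S^+}\big((d+1,d,\dots,d+1,d),\omega\big),\qquad S^+=(s_1-1,s_1,\dots,s_r-1,s_r).
\end{equation}
Indeed, on the right the lattices attached to $s_i-1$ and $s_i$ have the same index, so they coincide. For both values of $\eps$ all elements of $\cH$ equal $d+\eps/2$. By Theorem~\ref{thmA}, $Y_S$ is equidimensional of dimension
\[
(n-1)d+\omega k(k+1)-k(2d+\eps),
\]
which does not depend on $S$. For $|S|=1$ there is only one arc pattern. So the variety $Z$ of $t$-stable $d$-dimensional subspaces of $\bC[z]/(z^m)$ is a Schubert variety in the affine Grassmannian.

For $\zeta\in\bA^1$ consider the $m$-dimensional algebra
\[
M_\zeta=\bC[z]\Big/\Big(\frac{(z^n-\zeta^n)^\omega}{(z-\zeta)^\eps}\Big).
\]
Placing $M_\zeta$ at each vertex, with the maps $z^{q_i}$, we obtain a deformation of $U_{m,S}$. For $\eps=0$ it is Laumon's deformation, up to a change of the parameter.

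Put $\theta=t-\zeta^n$. The elements $1$ and $z^a-\zeta^a$ ($0<a<n$) form a basis of $\bC[z,\zeta]$ over $\bC[\theta,\zeta]$. Replacing $1$ by $\theta$ gives a basis of the ideal $(z-\zeta)$. Since $M_\zeta\cong(z-\zeta)^\eps\bC[z]/\theta^\omega\bC[z]$, the family $(M_\zeta,\theta)$ is constant, with $n-1$ Jordan blocks of size $\omega$ and one of size $\omega-\eps$. So the $t$-stable $d$-dimensional subspaces of the spaces $M_\zeta$ form a variety $\mathcal Z\cong Z\times\bA^1$. Let
\[
\cX_S=\{(U_i)_{i\in\bZ_r}:\ z^{q_i}U_{i-1}\subset U_i\}\subset\mathcal Z\times_{\bA^1}\dots\times_{\bA^1}\mathcal Z
\]
be the closed subscheme defined by the incidence conditions.

\begin{thm}\label{thm:flat}
The morphism $\cX_S\to\bA^1$ is flat. Its scheme-theoretic fiber is $Z$ for $\zeta\ne0$ and $Y_S$ for $\zeta=0$. The variety $Y_S$ is Cohen--Macaulay.
\end{thm}

We follow the strategy used for the usual local models. Flatness is deduced from reducedness of the special fiber and a lifting of its components, as in \cite{G01,PR03,G05}. The Cohen--Macaulay property is then transported from the general fiber, as is done with Frobenius splittings in \cite{HR23}. The new step is the lifting for $\eps=1$.

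\subsection{Lifting the components}

\begin{lem}\label{lem:lift}
Every point of $Y_S$ lies in the closure of $\cX_S|_{\zeta\neq0}$.
\end{lem}
\begin{proof}
We first reduce to $S=[n]$. Suppose that $s_i<y<s_{i+1}$, and take a chain $(L_i)\in Y_S$. The lattices $L_i+\Lambda_y\subset L_{i+1}\cap\Lambda_{y+m}$ have index at most $y+d$ and at least $y+d$, respectively. Every subspace between them is a lattice, because $tL_{i+1}\subset L_i$. So $Y_{S\cup\{y\}}\to Y_S$ is surjective, and hence so is $Y_{[n]}\to Y_S$. This projection extends to the families.

Let $S=[n]$. For $\zeta\ne0$, multiplication by $z$ is an automorphism of $M_\zeta$ that commutes with $t$. Thus $\cX_S|_{\zeta\ne0}\cong Z\times\bC^*$, and its closure meets $Y_S$ in a set of pure dimension $\dim Z=\dim Y_S$. It therefore suffices to lift one point of the stratum of each maximal diagram $D$, since such a point lies on only one component. We lift the chain attached to $w_D$.

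Put $g(j)=w_D(j+d)-\omega n$. We claim that each cycle of $g$ modulo $n$ has representatives $x_1<\dots<x_b<x_1+n$ with
\begin{equation}\label{eq:cycle}
g(x_{l+1})=x_l\quad(1\le l<b),\qquad g(x_1)=x_b-un,\qquad \eps\le u\le\omega .
\end{equation}
For $\eps=0$ there are no arcs, and this holds with $b=1$. For $\eps=1$ we use \eqref{eq:double}. The strands are $[2j-1,2w_D(j+d))$, and the value $d+1$ is taken on the intervals $(2j-1,2j)$. Every arc bounds exactly one region of height $d+1$. Such a region touches the circle along intervals $(2x_l-1,2x_l)$, $1\le l\le b$. We can number them so that the region is bounded by the negative arcs $(2x_l,2x_{l+1}-1)$, $l<b$, and by one more arc. If the region is not the root, this last arc is the positive arc $(2x_1-1,2x_b)$. It gives $u=\omega$, or $u=\omega-s$ if it is marked. If the region is the root, the last arc is negative and gives $u=1$. This proves \eqref{eq:cycle}. Since $w_D\in W$, the numbers $u$ of all cycles add up to $\omega n-d$.

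Let $R=\bC[z^{\pm1}]$ and $R_j=z^{-j}\bC[z]$. Identify the copy of $M_\zeta$ at the vertex $j$ with $(z-\zeta)^\eps R_j/\theta^\omega R_j$, so that the arrows are induced by inclusions. At $\zeta=0$ our point is given at the vertex $j$ by the span of the $v_{g(x)}$, $x\le j$. For each cycle put
\begin{align*}
P_{x_{l+1}}&=v_{x_l}-\zeta^{x_{l+1}-x_l}v_{x_{l+1}},\\
P_{x_1}&=\theta^uv_{x_b}-(-\zeta^n)^u\big(v_{x_b}-\zeta^{x_1-x_b}v_{x_1}\big),
\end{align*}
and extend by $P_{x-n}=tP_x$. Since $x_b-x_1<n$, each $P_x$ is a polynomial in $\zeta$ with coefficients in $R_x$, and its value at $\zeta=0$ is $v_{g(x)}$. If $\eps=1$, it vanishes at $z=\zeta$.

For $\zeta\ne0$ let $L\subset R$ be the span of all $P_x$. Then $R/L$ is the direct sum, over the cycles, of the modules $\bC[t]/(\theta^u)$. So $\theta^\omega R\subset L\subset(z-\zeta)^\eps R$ and $\dim L/\theta^\omega R=d$. The spaces $U_j=(L\cap R_j)/\theta^\omega R_j$ therefore define a point of $\cX_S$ over $\zeta$. The space $U_j$ contains the classes of the $P_x$, $x\le j$. Its limit for $\zeta\to0$ thus contains the classes of the $v_{g(x)}$, $x\le j$, and by dimension it is their span.
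\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
As in the lemma, $\cX_S|_{\zeta\ne0}\cong Z\times\bC^*$. The fiber over $0$ is the scheme-theoretic intersection, in the space of lattice chains, of the preimages of the copies of $Z$ under the maps $(L_j)_j\mapsto L_i$. These maps are fibrations in flag varieties, so the preimages are reduced Schubert varieties. Their intersection is reduced, hence equal to $Y_S$.

Let $\mathcal J$ be the ideal of $\zeta$-power torsion in $\mathcal O_{\cX_S}$. It defines a flat closed subscheme. By Lemma~\ref{lem:lift} and the reducedness of $Y_S$, this subscheme has the same fiber over $0$ as $\cX_S$. So $\mathcal J=\zeta\mathcal J$, and $\mathcal J=0$.

Rational singularities are Du Bois \cite{Ko99}. By the Mayer--Vietoris triangle, the union of two closed Du Bois subschemes with Du Bois scheme-theoretic intersection is Du Bois. Induction on the number of cells shows that $Y_S$ is Du Bois. We now apply a theorem of Koll\'ar and Kov\'acs \cite[Theorem~1.8 and \S7]{KK10}: in a flat projective family over a connected base with Du Bois fibers, all fibers are Cohen--Macaulay as soon as one is. Since $Z$ is Cohen--Macaulay, so is $Y_S$.
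\end{proof}

\begin{example}
For $m=n-1$ and $S=[n]$ we obtain a flat degeneration of the Grassmannian $\Gr_d(\bC^{n-1})$. The components of the special fiber correspond to the noncrossing partitions of $[n]$ with $n-d$ blocks. Their number is the Narayana number $\frac1n\binom nd\binom n{d+1}$.
\end{example}

\subsection{Proof of Theorem~\ref{thmC}}
Theorem~\ref{thm:flat} gives (iii)$\Rightarrow$(ii) and the last assertion. All Schubert varieties pass through the base point, so our varieties are connected and (ii)$\Rightarrow$(i). Now let $m=\omega n-c$ with $2\le c\le n-1$. We show that (i) fails.

If $\omega=1$, take $S=\{1,2,3\}$ and $d=1$. Since $z^{n-2}=0$, the variety consists of the triples of lines with $z\ell_1\subset\ell_2$ and $z\ell_2\subset\ell_3$. On the open set where $\ell_2\not\subset\operatorname{im}z$ we have $\ell_1=\ker z$ and $\ell_3=z\ell_2$, so this set has dimension $m-1$. The locus $\ell_2=\ker z$ is $\mathbb P^1\times\mathbb P^{m-1}$, of dimension $m$.

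If $\omega\ge2$, take $S=\{1,2\}$ and $d=\omega$. The points are the pairs $(U_1,U_2)$ with $zU_1\subset U_2$ and $z^{n-1}U_2\subset U_1$. On the open set where $U_2\not\subset\operatorname{im}z$, the space $U_2$ is the $\bC[t]$-module generated by an arbitrary unit, and $U_1$ is the preimage of $tU_2$ under $z$. So this set has dimension $m-\omega$. On the other hand, there is a subrepresentation $U\cong[1,2\omega)\oplus[2,3)$, generated by $z^{n-c-1}$ at the first vertex and $z^{m-1}$ at the second. We have
\[
\dim\mathrm{Hom}(U,U_{m,S})=\dim\ker z^{(\omega-1)n+1}+\dim\ker z^{n-1}=\omega n
\]
and $\dim\mathrm{End}(U)=\omega+1$. The stratum of $U$ thus has dimension $m-\omega+c-1>m-\omega$. \qed

\begin{rem}
For other residues of $m$, individual varieties can still be Cohen--Macaulay. For instance, if $n=5$, then $\Gr_1(U_{2,[5]})$ is locally described by the Stanley--Reisner ring of a pentagon. We do not classify these individual cases.
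\end{rem}

\section{The Cohen--Macaulay property}\label{sec:CM}

Passing to annihilators in the dual representation reverses the cyclic order of the triples $(p_i,q_i,c_i)$ and exchanges $k$ with $k'$. It preserves $X$ up to isomorphism, and it preserves each of the conditions (a)--(d). So we assume that $k\le k'$.

\subsection{The Cohen--Macaulay cases}

\begin{prop}\label{prop:suff}
Each of the conditions \textup{(a)--(d)} implies that $X$ is Cohen--Macaulay.
\end{prop}
\begin{proof}
Cases (a) and (c) follow from Theorem~\ref{thm:flat} and \eqref{eq:double}.

In case (b) we have $k=0$, that is, $\mu<\omega$. Then $\cN_\omega(\be)$ consists of all nilpotent representations. If $A$ denotes the sum of the arrow maps, then $\det(1-xA)=1+\sum_{j=1}^\mu f_jx^{jr}$, and $\cN_\omega(\be)$ is the zero set of $f_1,\dots,f_\mu$. By Proposition~\ref{prop:ext}, the orbit of each maximal diagram $D$ has codimension $\mu$. By Remark~\ref{rem:modules} it suffices to show that the $df_j$ are independent on this orbit, because a generically reduced complete intersection is reduced and Cohen--Macaulay.

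We may assume $\mu>0$. The weight of $D$ is empty, so $H=\mu$ or $H=\mu+1=\omega$. In the first case there is a mark, and in the second a negative arc. Either gives a strand of length $\ell\ge\mu r$, with basis $b_1,\dots,b_\ell$ say. Deform it by $b_\ell\mapsto\sum_{j=1}^\mu\xi_jb_{\ell+1-jr}$. Then $f_j=-\xi_j$, as required.

In case (d) a point of $X$ is a single lattice. If $\omega=1$, then $X$ is a Grassmannian. Let $\omega\ge2$ and $\nu-\mu=2$. Then $X$ consists of the lattices of a fixed index between some $\Lambda_{y+2}$ and $\Lambda_{y+\omega n}$. So we may assume that $r=2$ and that all strands start at $0$, and by (b) that $k\ge1$. We list a diagram by the positive lengths $\ell$ of its strands. By the rank criterion, the order on diagrams is the simultaneous dominance order on the partitions $\lambda^+=(\lceil\ell/2\rceil)$ and $\lambda^-=(\lfloor\ell/2\rfloor)$.

Write $\mu=\omega k+s$. If $s=\omega-1$, there is one arc pattern, and we are done. Otherwise there are two, with the diagrams $D$ and $D'$ below:
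\[
D=(N^k,2s+1,1),\quad D'=(N^{k-1},N-1,2s+3),\quad E=(N^{k-1},N-1,2s+2,1).
\]
The third diagram satisfies $\lambda^+(E)=\lambda^+(D)\le\lambda^+(D')$ and $\lambda^-(E)=\lambda^-(D')\le\lambda^-(D)$. Hence $\overline{\cS_D}\cap\overline{\cS_{D'}}=\overline{\cS_E}$. The $k-1$ common full strands contribute equally to the three values of $\ext$. By \eqref{eq:pair}, the remaining terms add up to $\omega+3s+2$ for $D$ and $D'$, and to $\omega+3s+3$ for $E$. So $X$ is the union of two Cohen--Macaulay varieties whose scheme-theoretic intersection is Cohen--Macaulay of codimension one in each. Such a union is Cohen--Macaulay.
\end{proof}

\subsection{Components meeting in codimension one}
Call two different maximal diagrams \emph{adjacent} if their components share a subvariety that has codimension one in both. Let $k_i(D)$ be the number of full strands of $D$ that start at $i$.

\begin{lem}\label{lem:adjacent}
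Let $D,D'$ be adjacent, and let $i$ be an ascent with $k_i(D)>k_i(D')$. Then $c_i\le2$, and the total number of full strands is larger in $D$ than in $D'$.
\end{lem}
\begin{proof}
Some $v\in W$ is covered by both $w_D$ and $w_{D'}$. Let $E$ be its diagram. Since $D$ and $D'$ are incomparable, $E$ differs from both. Write $v=w_D\cdot(x,x')$ with $x<x'$, and let $\alpha\supset\beta$ be the strands of $x$ and $x'$ for $w_D$. Here inclusions refer to the corresponding closed intervals. As $E\ne D$, the two intervals have no common endpoint. So $E$ arises from $D$ by replacing $\alpha,\beta$ with two crossing strands, which are proper.

No member of $D$ has a translate $\gamma$ with $\beta\subsetneq\gamma\subsetneq\alpha$. Indeed, by the monotonicity of $w_D$ and $w_D^{-1}$ on the fibers of $\mathsf a$ and $\mathsf b$, it would come from some $x''$ with $x<x''<x'$ and $w_D(x)>w_D(x'')>w_D(x')$. This is impossible for a covering relation \cite[\S8.3]{BB05}. In the same way we get $\alpha'\supset\beta'$ in $D'$, with no member of $D'$ strictly between them.

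Since $k_i(E)\le k_i(D')<k_i(D)$, we may take $\alpha=[i,i+N)$. The diagram $D'$ has more empty strands at $i$ than $D$, their number being $n_i-k_i$. So we may take $\beta'=[i,i)$, and $\beta$ is not the empty strand at $i$. Write $\beta=[a,b)$ with $i<a\le b<i+N$. The new strands of $E$ are $[i,b)$ and $[a,i+N)$.

No proper member of $D$ ends at the ascent $i$. Hence $b\not\equiv i$, and $[a,i+N)$ is the only proper member of $E$ that ends at $i$. So $D'$ arises from $E$ by replacing $[a-N,i)$ and another proper member $[i,b')$ with $\beta'$ and $\alpha'=[a-N,b')$, where $b'\le a$. The absence of intermediate strands gives
\begin{equation}\label{eq:between}
g<b\ \text{ for all proper }[i,g)\in D,\qquad g>b'\ \text{ for all proper }[i,g)\in D'.
\end{equation}

Suppose that $a=b$, and take a proper $[i,g)\in D$. It is either the member $[i,b')$ or survives in $D'$, so $b'\le g<b$. Then $[i,b)$ and $\alpha'$ are proper members of $D'$, and the first ends where the second starts. This contradicts the maximality of $D'$.

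Hence $b'\le a<b$. So $\beta$ and $[i,b')$ are two different proper members of $D$, and maximality forces $b'\ne a$. Thus $\alpha'$ is not full, and $D'$ has one full strand fewer than $D$.

If $c_i\ge3$, then $D$ has a proper member $[i,g)$ other than $\beta$ and $[i,b')$. It survives in $D'$, so $b'<g<b$ by \eqref{eq:between}. If $g\ge a$, it crosses $\beta$ in $D$. If $g<a$, it crosses $\alpha'$ in $D'$. Both are impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
By Propositions~\ref{prop:equi} and~\ref{prop:suff}, it remains to treat a Cohen--Macaulay $X$ with $\be$ nonconstant and $1\le k\le k'$. We have to show that (c) or (d) holds.

All components pass through the base point, so $X$ is equidimensional. By Hartshorne's theorem \cite{Ha62}, the spectrum of a Cohen--Macaulay local ring is connected in codimension one. Thus any two components through a given point are joined by a chain of adjacent components through that point.

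Suppose first that all of $\cH$ comes from the term $n_i$ of a single ascent $i$. Then $p_j=0$ for $j\ne i$, and $\cC=\emptyset$. So $\omega=1$ or $\nu-\mu\le2$. This gives (d), or (c) when $\nu-\mu=1$.

Otherwise Lemma~\ref{lem:exist} and $0<k<|\cH|$ show that, for every ascent $i$, the number $k_i$ takes at least two values on maximal diagrams. By Lemma~\ref{lem:adjacent}, $c_i\le2$ at all ascents. Let $u$ be the number of ascents. By Proposition~\ref{prop:equi} all elements of $\cA\sqcup\cB$ are equal, which leaves two possibilities:
\begin{enumerate}
\item all ascents have $c_i=1$, and $\nu-\mu=1$;
\item all ascents have $c_i=2$, $\nu-\mu=2$ and $\cB=\emptyset$, so that $u=1$.
\end{enumerate}
In both cases $|\cB|+|\cC|\le u$. We claim that $p_j=0$ whenever $j$ is not an ascent. This means that $c_j=-q_j$, which gives (c) in the first case and (d) in the second.

Assume that $p_j>0$ for such a point $j$. Then $|\cA|\ge u+1$. By \eqref{eq:total} we get $2k\le|\cH|\le2|\cA|-1$, so $k\le|\cA|-1$. Let $i$ be the last ascent before $j$, with $i<j<i+r$. Lemma~\ref{lem:exist} with $y=l=0$ gives two maximal diagrams
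\[
D_i=F\sqcup\{[i,i+N),[j,j)\},\qquad D_j=F\sqcup\{[i,i),[j,j+N)\},
\]
where $F$ contains $k-1$ full strands. Both arise by resolving a crossing of
\[
E=F\sqcup\{[i,j),[j,i+N)\}.
\]

Let $D\ge E$ be any maximal diagram. Resolving a crossing does not affect the existing full strands, and one of the two new strands contains both old ones. So $D$ contains the full strands of $F$ and a further member $[a,b)\supset[j,i+N)$. If this member were not full, we would have $i\le b-N<a\le j$. It would then be proper with incongruent endpoints, so $a$ would be an ascent, contrary to the choice of $i$. Hence $D$ has at least $k$ full strands, and by \eqref{eq:size} exactly $k$.

By Lemma~\ref{lem:adjacent}, adjacent components through a point of $\cS_E$ therefore have the same $k_i$. But $k_i(D_i)\ne k_i(D_j)$, which contradicts Hartshorne's theorem. \qed

\begin{cor}\label{cor:matrices}
Let $r,\omega\ge1$ and $\be\in\bZ_{\ge0}^r$. The reduced variety $\cN_\omega(\be)$ of tuples of maps $\bC^{e_{i-1}}\to\bC^{e_i}$, $i\in\bZ_r$, with all products of $\omega r$ consecutive maps equal to zero, is Cohen--Macaulay if and only if $\be$ is constant or $\min_ie_i<\omega$.
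\end{cor}
\begin{proof}
Choose $n$ and $S$ with all $q_i>\nu+1$. The open set in Remark~\ref{rem:modules} is then all of $\cN_\omega(\be)$. Moreover, all $p_i$ are positive and $\nu\le\omega(n-1)$. Now apply Theorem~\ref{thmB}.
\end{proof}

For $r=2$ and $\omega=1$ these are the varieties of circular complexes studied by Strickland \cite{St82}.

\end{document}
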